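\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Chow}{\mathsf{Chow}}
\newcommand{\Orb}{\mathsf{Orb}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Chow and NC motives: a local-global failure]{Chow motives and noncommutative motives:\\ a failure of the local-global principle}
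\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardara and Tabuada showed that, in dimension $d$, decompositions and isomorphisms of Chow motives pass to noncommutative motives once $(2d)!$ is inverted. They left the two converses open. We show that both fail, and that no finite set of further primes repairs them. In particular, over every number field there is a surface whose Chow motive with $\bbZ[1/6]$-coefficients is indecomposable and whose noncommutative motive is decomposable. One of its summands comes from a Chow motive over $\bbQ$ and over every $\bbZ_\ell$ with $\ell\geq5$, but not over $\bbZ[1/6]$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is a subfield of $\bbC$, varieties are smooth, projective and geometrically irreducible over $k$, and $R$ is a commutative ring.

\subsection*{Chow motives}
We write $\Chow(k)_R$ for the category of Chow motives with coefficients in $R$, $M(X)_R$ for the contravariant motive of a variety $X$, and $N(j)$ for a Tate twist. If $X$ has dimension $d$, the endomorphisms of $M(X)_R$ are the classes in $CH^d(X\times X)_R$. They preserve the degree in cohomology.

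\subsection*{Noncommutative motives}
We write $U(X)_R$ for the image of the dg category of perfect complexes on $X$ under Tabuada's universal additive invariant \cite{Tab}. We always pass to the idempotent completion of its target. The endomorphism ring of $U(X)_R$ is $K_0(X\times X)_R$. When $(2d)!$ is invertible in $R$, Riemann--Roch identifies this ring with the ring of correspondences of all codimensions \cite[\S6]{BT}. The noncommutative motive is then the Chow motive with its grading forgotten.

\subsection*{Motivating questions}
Bernardara and Tabuada \cite{BT} asked what is lost in this passage. Their first question compared Lefschetz type with unit type. It has since been studied by Gorchinskiy \cite{Gor} in dimension at most three and by Lin, Zhang and Zhang \cite{LZZ} in dimension four. We are concerned with the other two. Call an object \emph{decomposable} if it has an idempotent endomorphism other than $0$ and $1$. For $R\supseteq\bbZ[1/(2d)!]$, it is proved in \cite[\S2]{BT} that
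\begin{align}
M(X)_R \text{ decomposable} &\ \Rightarrow\ U(X)_R \text{ decomposable},\label{eq:B}\\
M(X)_R\simeq M(Y)_R &\ \Rightarrow\ U(X)_R\simeq U(Y)_R.\label{eq:C}
\end{align}
The counter-examples to the converses given there have coefficients in $\bbZ$. The one for \eqref{eq:B} rests on Karpenko's theorem on Severi--Brauer varieties \cite{Kar}, and it disappears when $(2d)!$ is inverted. This leaves the following questions.

\smallbreak
{\it Question 1: Does the converse of \eqref{eq:B} hold after inverting $(2d)!$, or any other integer depending only on $d$?}

\smallbreak
{\it Question 2: With such coefficients, does every direct summand of $U(X)_R$ come from a Chow motive?}

\smallbreak
{\it Question 3: With such coefficients, does the converse of \eqref{eq:C} hold, at least for derived equivalent varieties and up to Tate twists of direct summands?}

\smallbreak
All three answers are negative. Our counter-examples need a prime which is not invertible in $R$. They therefore fall short of the main open problem in this direction, Orlov's conjecture \cite{Orl2} that derived equivalent varieties have isomorphic Chow motives with \emph{rational} coefficients. We neither prove nor disprove that conjecture.

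\section{Statements of results}
We write $\bbZ_{(q)}$ for the localization of $\bbZ$ at a prime $q$ and $\bbZ_q$ for its completion. The first result answers Question 1.

\begin{theorem}\label{thm:1}
Let $k$ be a number field and $q\equiv1\pmod 3$ a prime. There is a surface $X$ over $k$, a torsor under an abelian surface, such that:
\begin{itemize}
\item[(i)] $M(X)_R$ is indecomposable for every subring $R\subseteq\bbZ_{(q)}$;
\item[(ii)] $U(X)_R$ is decomposable for every non-zero $\bbZ[1/6]$-algebra $R$.
\end{itemize}
\end{theorem}

For surfaces $\bbZ[1/(2d)!]=\bbZ[1/6]$, so the converse of \eqref{eq:B} is false. Since $q$ can be arbitrarily large, it is also false over $\bbZ[1/6n]$ for every $n\geq1$.

The failure cannot be seen over any completion of the coefficients. Say that a variety $X$ \emph{satisfies $(\ast)$} if $\dim X\leq2$, the group $H^*(X(\bbC),\bbZ)$ is torsion-free, and $M(X_\bbC)_\bbQ$ is finite-dimensional in the sense of Kimura \cite{Kim}. Curves and torsors under abelian surfaces satisfy $(\ast)$. Say that two Chow motives are \emph{twist-equivalent} if they are isomorphic to $\oplus_iN_i$ and $\oplus_iN_i(l_i)$ for some motives $N_i$ and integers $l_i$.

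\begin{proposition}\label{prop:local}
Let $R$ be a complete noetherian local ring (for instance a field) in which $6$ is invertible, and let $X$ and $Y$ satisfy $(\ast)$.
\begin{itemize}
\item[(i)] Every direct summand of $U(X)_R$ is isomorphic to the image of a direct summand of $M(X)_R$. Moreover, $U(X)_R$ is decomposable if and only if $M(X)_R$ is.
\item[(ii)] $U(X)_R\simeq U(Y)_R$ if and only if $M(X)_R$ and $M(Y)_R$ are twist-equivalent.
\end{itemize}
\end{proposition}

This is the theory of graded Artin algebras of Gordon and Green \cite{GG}, combined with a nilpotence statement. The second result answers Question 2. The phrase ``comes from a Chow motive'' is made precise in \S\ref{sub:orbit}; it allows motives of varieties of any dimension.

\begin{theorem}\label{thm:2}
For the surface $X$ of Theorem~\ref{thm:1}, there is a direct summand $P$ of $U(X)_{\bbZ[1/6]}$ such that:
\begin{itemize}
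\item[(i)] $P_R$ comes from a Chow motive if $R=\bbQ$, or if $R=\bbZ_\ell$ with $\ell\geq5$ prime;
\item[(ii)] $P_R$ does not come from a Chow motive if $\bbZ[1/6]\subseteq R\subseteq\bbZ_{(q)}$.
\end{itemize}
\end{theorem}

The mechanism is the following. Over $\bbZ_q$ the Chow motive of $X$ has an indecomposable summand on which a cubic Galois character appears in degree $1$ and its conjugate appears in degree $3$. The pair is defined over $\bbQ$ only after the degrees are forgotten.

The third result answers Question 3.

\begin{theorem}\label{thm:3}
Let $n\geq1$ and $R=\bbZ[1/n]$. There are derived equivalent varieties $X$ and $Y$, so that $U(X)_\bbZ\simeq U(Y)_\bbZ$, for which $M(X)_R$ and $M(Y)_R$ are not twist-equivalent. One can take them to be:
\begin{itemize}
\item[(i)] curves of genus one over any given number field; or
\item[(ii)] K3 surfaces over $\bbC$.
\end{itemize}
\end{theorem}

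The derived equivalences used here are known \cite{AKW,Ogu,Orl1}. We only choose them so that the motives stay distinct after inverting $n$. For related local-global phenomena among integral Chow motives of twisted flag varieties, see Semenov and Zhykhovich \cite{SZ}.

\section{Preliminaries}
\subsection{The orbit category}\label{sub:orbit}
Let $\Orb(k)_R$ be the idempotent completion of the category whose objects are Chow motives and whose morphisms are
$$\Hom(N,N')=\oplus_{j\in\bbZ}\Hom_{\Chow(k)_R}(N,N'(j)).$$
An object of $\Orb(k)_R$ \emph{comes from a Chow motive} if it lies in the essential image of $\Chow(k)_R\to\Orb(k)_R$.

Assume that $6$ is invertible in $R$. By \cite[\S3.3 and \S6]{BT}, the assignment $U(X)_R\mapsto M(X)_R$ defines a fully faithful functor to $\Orb(k)_R$ on varieties of dimension at most two. (The case $R=\bbZ[1/6]$ gives the general one by extension of scalars.) We use this functor to regard direct summands of such $U(X)_R$ as objects of $\Orb(k)_R$.

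\begin{notation}
For a variety $X$ of dimension $d$, let $\Cor(X)$ be the ring of correspondences, graded by $\Cor(X)_j=CH^{d+j}(X\times X)$ for $|j|\leq d$. Thus
$$\End(M(X)_R)=\Cor(X)_0\otimes R,\qquad \End(U(X)_R)\simeq\Cor(X)\otimes R,$$
the latter when $d\leq2$ and $1/6\in R$. Put $H^*(X)=H^*(X(\bbC),\bbZ)$. Let $I(X)$ and $\Lambda(X)$ be the kernel and the image of $\Cor(X)\to\End(H^*(X))$. Both are graded, and $\Lambda(X)$ is a finitely generated abelian group.
\end{notation}

\subsection{Nilpotence}
\begin{lemma}\label{lem:graded}
Let $\cR=\oplus_{|j|\leq d}\cR_j$ be a graded ring and $J$ a graded ideal with $(J_0)^n=0$. Then $J^{(2d+1)n}=0$.
\end{lemma}
\begin{proof}
Suppose that a product of $(2d+1)n$ homogeneous elements of $J$ is non-zero. Its $(2d+1)n+1$ initial segments, including the empty one, have degrees in $[-d,d]$. Hence $n+1$ of them have the same degree. The product then contains $n$ consecutive blocks lying in $J_0$, a contradiction.
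\end{proof}

The treatment of torsion in the next proof follows the approach of Rosenschon and Sawant \cite{RS} to Rost nilpotence for surfaces.

\begin{proposition}\label{prop:nil}
If $X$ satisfies $(\ast)$, then the ideal $I(X)$ is nilpotent.
\end{proposition}
\begin{proof}
The ring $\Cor(X)$ is a corner of $\Cor(X\times\bbP^1)$, so we may assume that $X$ is a surface. By Lemma~\ref{lem:graded} it is enough to treat $I_0:=I(X)_0$. Put $Y=X\times X$.

The group $CH^2(Y)_\bbQ$ injects into $CH^2(Y_\bbC)_\bbQ$. The homologically trivial endomorphisms of a finite-dimensional motive form a nilpotent ideal \cite[Prop.~7.5]{Kim}, \cite[\S9.2]{AK}. Hence $I_0^n\subseteq CH^2(Y)_{\rm tors}$ for some $n$.

Consider the maps from motivic cohomology
$$CH^2(Y)_{\rm tors}\longleftarrow H^3_{\rm mot}(Y,\bbQ/\bbZ(2))\too H^3_{\text{\'et}}(Y,\bbQ/\bbZ(2)).$$
The left one is a surjective Bockstein map. The right one is injective by the Merkurjev--Suslin theorem \cite{MS}, in the form of the weight two Beilinson--Lichtenbaum comparison \cite{SV}. Both commute with the action of correspondences.

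Composition with $\gamma\in I_0$ on $CH^2(Y)$ is the action of the self-correspondence $\Delta_X\times\gamma$ of $Y$. Since $H^*(X)$ is torsion-free, this correspondence acts as zero on $H^*_{\text{\'et}}(Y_{\bar k},\bbQ/\bbZ(2))$. It therefore acts as zero on the four graded pieces of the Hochschild--Serre filtration of $H^3_{\text{\'et}}(Y,\bbQ/\bbZ(2))$. So $I_0^4$ kills $CH^2(Y)_{\rm tors}$, and $I_0^{n+4}=0$.
\end{proof}

\subsection{Torsors}
\begin{lemma}\label{lem:exist}
Let $A$ be an abelian variety over a number field $k$ and $\pi:A\to A$ an isogeny with non-zero kernel. Then $\pi$ kills a non-zero element of $H^1(k,A)$.
\end{lemma}
\begin{proof}
Put $F=A[\pi]$. The kernel $A(k)/\pi A(k)$ of $H^1(k,F)\to H^1(k,A)$ is finite, so it suffices to see that $H^1(k,F)$ is infinite. Let $F^D$ be the Cartier dual. Let $S$ be a finite set of finite places, prime to $\#F$, at which $F$ and $F^D$ are constant. Start from any Selmer group of $F$ and drop the local conditions at $S$. By the Greenberg--Wiles formula \cite[\S8.7]{NSW}, the order of the resulting group is at least a positive constant times
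$$\prod_{v\in S}\frac{\#H^1(k_v,F)}{\#H^0(k_v,F)}=\prod_{v\in S}\#H^0(k_v,F^D)=(\#F)^{\#S}.$$
By Chebotarev's theorem, $S$ can be arbitrarily large.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $X$ be a torsor of prime order $q$ under an abelian variety, and let $R$ be a subring of $\bbZ_q$. For every idempotent $e\in\Cor(X)_0\otimes R$, the integer
$$\chi(e)=\sum_i(-1)^i\operatorname{rank}\big(e\mid H^i(X)\otimes R\big)$$
is divisible by $q$.
\end{lemma}
\begin{proof}
By restriction and corestriction, every closed point of $X$ has degree divisible by $q$. By the Lefschetz formula, $\chi(e)$ is the degree of the zero-cycle $\Delta^*e$ on $X$. So $\chi(e)\in q\bbZ_q\cap\bbZ$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}
\subsection{The surface}
Let $\cO=\bbZ[\omega]$, where $\omega$ is a primitive cube root of unity. Write $\nu(v)=v\bar v$ for the norm. The prime $q$ is at least $7$ and splits in $\cO$ as $q=\pi\bar\pi$.

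Choose an elliptic curve $E/k$ with $\End(E_\bbC)=\bbZ$ and a cyclic cubic extension $L/k$. Let $A$ be the twist of $E\otimes_\bbZ\cO\simeq E\times E$ by an isomorphism $\Gal(L/k)\simeq\langle\omega\rangle$. Then $A_L=E_L\otimes\cO$, and $\End_k(A)$ is the centralizer of $\omega$ in $\End_\bbZ(\cO)$, namely $\cO$.

By Lemma~\ref{lem:exist} there is a non-zero class $\alpha\in H^1(k,A)$ with $\pi\alpha=0$. It has order $q$. Let $X$ be the corresponding torsor.

Translations act trivially on cohomology, so there are canonical identifications
$$H^*(X)=H^*(A)={\textstyle\bigwedge^*}(H\otimes\cO^\vee),\qquad H:=H^1(E),\quad \cO^\vee:=\Hom(\cO,\bbZ).$$
The geometric N\'eron--Severi group $\NS$ of $X$ is the group of symmetric bilinear forms $\lambda:\cO\times\cO\to\bbZ$. The homomorphism $\varphi_\lambda:A_L\to\widehat A_L=E_L\otimes\cO^\vee$ attached to $\lambda$ is induced by $\lambda:\cO\to\cO^\vee$. The Galois group of $k$ acts on $\NS$ through $\langle\omega\rangle$. The invariant forms are the multiples of $\lambda_0(x,y)=\Tr(x\bar y)$, which has determinant $3$.

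\subsection{The Chow motive is indecomposable}
\begin{lemma}\label{lem:link}
Let $e\in\Cor(X)_0\otimes\bbZ_{(q)}$ be an idempotent acting as zero on $H^1$. Then $e$ acts as zero on $\NS\otimes\bbZ_{(q)}$.
\end{lemma}
\begin{proof}
The sequence of Galois modules $0\to\widehat A(\bar k)\to\Pic(X_{\bar k})\to\NS\to0$ gives a boundary map
$$\delta:\NS\too H^1(L,\widehat A)=H^1(L,E)\otimes\cO^\vee.$$
Each $\lambda\in\NS$ is the class of a line bundle on $A_L$. The Galois action on $X_{\bar k}\simeq A_{\bar k}$ differs from that on $A_{\bar k}$ by a cocycle of translations representing $\alpha$. By the definition of $\varphi_\lambda$, it follows that $\delta(\lambda)=\pm\varphi_\lambda(\alpha_L)$.

The class $\alpha_L\in H^1(L,E)[q]\otimes\cO/q\cO$ is non-zero because $[L:k]$ is prime to $q$. It is killed by $\pi$, and the kernel of $\pi$ on $\cO/q\cO$ is the line spanned by $\bar\pi$. Hence $\alpha_L=\beta\otimes\bar\pi$ with $\beta$ of order $q$. Consequently
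$$\delta(\lambda)=0\iff\lambda(\bar\pi,-)\equiv0\pmod q.$$
The symmetric forms on $\cO/q\cO$ satisfying the condition on the right form a line, and all of them are degenerate.

Correspondences of degree zero act on the sequence above. They act on $\widehat A$ by endomorphisms, which are determined by the action on $H^1$. After tensoring with $\bbZ_{(q)}$ we thus have $\delta\circ e=0$. So $Q=e(\NS\otimes\bbZ_{(q)})$ is a direct summand whose reduction modulo $q$ lies in that line, and $Q$ has rank at most one. Since $e$ is defined over $k$, the module $Q$ is stable under $\omega$. If its rank were one, $\omega$ would act trivially on it, because $\bbZ_{(q)}$ contains no non-trivial cube root of unity. Then $Q$ would be generated by $\lambda_0$, which is non-degenerate modulo $q$. Hence $Q=0$.
\end{proof}

We now prove item (i). Let $R\subseteq\bbZ_{(q)}$ and let $e\in\Cor(X)_0\otimes R$ be an idempotent. Its action on $H^1$ comes from an idempotent of $\End_k(\widehat A)_\bbQ\simeq\bbQ(\omega)$, so it is $0$ or $1$. Replacing $e$ by $1-e$, assume that it is $0$. By Lemma~\ref{lem:link}, $e$ kills $\NS$.

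The transpose $e^t$ is adjoint to $e$ for the intersection form, which is non-degenerate on $\NS_\bbQ$. So $e^t$ also kills $\NS$. If $e^t$ acted as $1$ on $H^1$, then $1-e^t$ would kill $\NS$ by Lemma~\ref{lem:link}, which is absurd. Thus $e^t$ kills $H^1$, that is, $e$ kills $H^3$.

The image of $e$ in cohomology therefore lies in even degrees. Its rank is at most
$$\operatorname{rank}H^0+\operatorname{rank}(H^2/\NS)+\operatorname{rank}H^4=1+3+1<q.$$
By Lemma~\ref{lem:trace} this rank is zero. So $e\in I(X)\otimes R$, and $e=0$ by Proposition~\ref{prop:nil}.

\subsection{The noncommutative motive is decomposable}\label{sub:nc}
In this subsection a prime, as in $\bbZ'$, $\cO'$ or $\Lambda(X)'$, denotes the tensor product with $\bbZ[1/6]$. For $v\in\cO$, let $v^*$ be the action on $H^*(A)$ of the endomorphism $v$ of $A$. Let
$$B\subset\End(H^*(A)')$$
be the ring of endomorphisms which commute with $\SL(H)\simeq\SL_2(\bbZ)$ and with $\omega^*$.

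\begin{lemma}\label{lem:B}
There is an isomorphism $B\simeq M_3(\bbZ')\times\cO'\times\bbZ'\times M_2(\cO')$ under which
$$v^*=\Big(\diag\big(1,\nu(v),\nu(v)^2\big),\ v^2,\ \nu(v),\ \diag\big(v,\nu(v)v\big)\Big)\qquad(v\in\cO).$$
\end{lemma}
\begin{proof}
As a representation of $\SL(H)$, the module $H^*(A)'$ is the direct sum of three isotypic parts.

The trivial part is $(H^0\oplus\NS\oplus H^4)'$. Here $\NS'=\bbZ'\lambda_0\oplus V$, where $V\simeq\cO'$ consists of the forms $\Tr(cxy)$ with $c\in\cO'$. The operator $v^*$ acts on $H^0$, $\lambda_0$, $H^4$ and $V$ by $1$, $\nu(v)$, $\nu(v)^2$ and $v^2$, respectively. The commutant of $\omega^*$ on this part is $M_3(\bbZ')\times\cO'$.

The second part is $(\mathrm{Sym}^2H\otimes\det\cO^\vee)'\subset H^2(A)'$. On it $v^*$ acts by $\nu(v)$, and the commutant is $\bbZ'$.

The third part is $(H^1\oplus H^3)'$, where $H^1=H\otimes\cO^\vee$ and $H^3\simeq H\otimes\cO^\vee\otimes\det\cO^\vee$. Its multiplicity space is free of rank two over $\cO'$, and $v^*$ acts on this space by $\diag(v,\nu(v)v)$. In particular $\omega^*$ is the scalar $\omega$, and the commutant is $M_2(\cO')$.
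\end{proof}

\begin{lemma}\label{lem:alg}
The ring $\Lambda(X)'$ contains $q^2B$. It also contains $v^*$ for every $v\in\cO$ with $v\equiv1\pmod\pi$.
\end{lemma}
\begin{proof}
Write $M(E)_\bbZ=\mathbf 1\oplus h\oplus\mathbf L$, with $\mathbf L$ the Lefschetz motive. The self-duality of $h$ gives maps $\mathbf L\to h\otimes h\to\mathbf L$ whose composite is $\pm2$. Over $\bbZ'$, the motive of $E\times E$ is therefore the sum of five Tate twists of $\mathbf 1$, four Tate twists of $h$, and one motive with cohomology $\mathrm{Sym}^2H$. Tate twists of one motive are isomorphic in the orbit category. So every endomorphism of $H^*(E\times E)'$ commuting with $\SL(H)$ is induced by a correspondence with coefficients in $\bbZ'$.

In particular, each $b\in B$ is induced by a correspondence on $A_L$. Its norm from $L$ to $k$ is a correspondence on $A$ which induces $\sum_{i=0}^2(\omega^*)^ib(\omega^*)^{-i}=3b$. Thus $B\subseteq\Lambda(A)'$.

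A closed point $x\in X$ gives an isomorphism $A_{k(x)}\simeq X_{k(x)}$. Transport a correspondence on $A$ along it and take the norm from $k(x)$ to $k$. The conjugates differ by translations, so the action on cohomology is multiplied by $[k(x):k]$. Now $\alpha$ comes from $H^1(k,A[\pi])$, so $X$ contains a torsor under $A[\pi]$. This is a zero-cycle of degree $q^2$, and hence $q^2\Lambda(A)\subseteq\Lambda(X)$.

Finally, if $v\equiv1\pmod\pi$, then $v\alpha=\alpha$. So there is a $k$-morphism $X\to X$ which is equivariant with respect to $v:A\to A$. It induces $v^*$.
\end{proof}

We can now prove item (ii). Choose $u\in\cO$ with
$$u\equiv1\pmod{\pi^6},\qquad u\equiv-1\pmod{\bar\pi^6}.$$
Then $u^2\equiv1$ and $\nu(u)\equiv-1$ modulo $q^6$. In the coordinates of Lemma~\ref{lem:B}, put
$$s=\left(\diag(1,-1,1),\ 1,\ -1,\ \begin{pmatrix}u&q^3\\(1-u^2)/q^3&-u\end{pmatrix}\right)\in B.$$
By inspection,
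\begin{equation}\label{eq:s}
s^2=1,\qquad s\equiv u^*\pmod{q^3B}.
\end{equation}
Lemma~\ref{lem:alg} gives $s\in\Lambda(X)'$. By Proposition~\ref{prop:nil}, the idempotent $(1-s)/2$ lifts to an idempotent
\begin{equation}\label{eq:eps}
\varepsilon\in\Cor(X)'\simeq\End(U(X)_{\bbZ[1/6]}).
\end{equation}
Its image in $H^*(X)'$ is free of rank $1+3+4=8$, and $H^*(X)'$ has rank $16$. So $\varepsilon$ remains different from $0$ and $1$ over every non-zero $\bbZ[1/6]$-algebra. This completes the proof of Theorem~\ref{thm:1}.

\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}
Let $\mathfrak m$ be the maximal ideal of $R$. By Proposition~\ref{prop:nil}, the ring $\Cor(X)\otimes R$ is a finite $R$-algebra modulo a nilpotent graded ideal. Since $R$ is complete, $M(X)_R$ is a finite direct sum of motives with local endomorphism rings.

Let $N$ be one of these motives and $\cR=\oplus_j\cR_j$ its endomorphism ring in $\Orb(k)_R$. We claim that $\cR$ is local. A homogeneous element of non-zero degree is nilpotent, so it has no right inverse. Hence $\cR_j\cR_{-j}\subseteq\operatorname{rad}\cR_0$ for $j\neq0$, and
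$$J=\operatorname{rad}\cR_0\oplus\bigoplus_{j\neq0}\cR_j$$
is a graded ideal whose quotient is a division ring. Modulo $\mathfrak m\cR$ the ideal $J_0$ is nilpotent, and so is $J$ by Lemma~\ref{lem:graded}. As $\mathfrak m\cR\subseteq\operatorname{rad}\cR$, the claim follows.

Thus the decomposition of $M(X)_R$ gives a decomposition of $U(X)_R$ into the same number of objects with local endomorphism rings. Item (i) follows from the Krull--Schmidt theorem.

For item (ii), we record the following fact.

\begin{lemma}\label{lem:twist}
Let $N$ and $N'$ be Chow motives which are isomorphic in $\Orb(k)_R$. If $N$ has a local endomorphism ring in $\Chow(k)_R$, then $N$ is a direct summand of $N'(j)$ for some $j$.
\end{lemma}
\begin{proof}
Let $f=\sum f_j$ and $g=\sum g_j$ be mutually inverse. Then $\sum_jg_{-j}f_j=\mathrm{id}_N$, so one of the terms $g_{-j}f_j$ is invertible.
\end{proof}

If $U(X)_R\simeq U(Y)_R$, the Krull--Schmidt theorem matches the indecomposable summands of $M(X)_R$ and $M(Y)_R$ up to isomorphism in $\Orb(k)_R$. By Lemma~\ref{lem:twist}, matched summands are Tate twists of one another. The converse implication follows from \S\ref{sub:orbit}.

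\section{Proof of Theorem~\ref{thm:2}}
Let $P$ be the image of the idempotent \eqref{eq:eps}. Item (i) is a case of Proposition~\ref{prop:local}(i). For item (ii) we first identify $P_{\bbZ_q}$.

Let $w\in\cO\otimes\bbZ_q\simeq\bbZ_q\times\bbZ_q$ be equal to $1$ at $\pi$ and to $-1$ at $\bar\pi$. It defines a degree-preserving involution $w^*$ of $\bigwedge^*(H\otimes\cO^\vee)\otimes\bbZ_q$, given by the formula of Lemma~\ref{lem:B}. By \eqref{eq:s} and Lemma~\ref{lem:alg},
\begin{equation}\label{eq:cong}
w^*-s\in q^3B\otimes\bbZ_q\subseteq q\Lambda(X)\otimes\bbZ_q.
\end{equation}
So $(1-w^*)/2$ is an idempotent of degree zero in $\Lambda(X)\otimes\bbZ_q$. Lift it to an idempotent of $\Cor(X)_0\otimes\bbZ_q$, and let $N\in\Chow(k)_{\bbZ_q}$ be the image. By \eqref{eq:cong} and Proposition~\ref{prop:nil}, this lift agrees with $\varepsilon$ modulo the Jacobson radical of $\Cor(X)\otimes\bbZ_q$. The two idempotents are therefore conjugate, and
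$$P_{\bbZ_q}\simeq N\quad\text{in }\Orb(k)_{\bbZ_q}.$$

\begin{lemma}\label{lem:N}
The Chow motive $N$ has a local endomorphism ring. Moreover, there is a character $\psi:\Gal(L/k)\to\bbZ_q^\times$ of order three such that
$$H^1_{\text{\rm\'et}}(N_{\bar k},\bbQ_q)\simeq H^1_{\text{\rm\'et}}(E_{\bar k},\bbQ_q)\otimes\psi.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:B}, the cohomology of $N$ is the following representation of $\SL(H)$: it is $H$ in degree $1$, the sum of the trivial representation and $\mathrm{Sym}^2H$ in degree $2$, and $H$ in degree $3$. Algebraic correspondences commute with $\SL(H)$, since $E$ has Hodge group $\SL_2$.

A direct summand of $N$ thus has even cohomology of rank $0$, $1$, $3$ or $4$, and odd cohomology of rank $0$, $2$ or $4$. By Lemma~\ref{lem:trace} and $q\geq7$, the two ranks are equal. They are then both $0$ or both $4$, and by Proposition~\ref{prop:nil} the summand is $0$ or $N$. So $N$ is indecomposable, and its endomorphism ring is local as in \S\ref{sec:local}.

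The Galois module $H^1_{\text{\'et}}(X_{\bar k},\bbQ_q)$ is $H^1_{\text{\'et}}(E_{\bar k},\bbQ_q)\otimes\cO^\vee$, where $\Gal(L/k)$ acts on the second factor through $\langle\omega\rangle$. The motive $N$ selects one of the two eigenlines of $\omega$ in $\cO^\vee\otimes\bbQ_q$.
\end{proof}

Suppose now that $\bbZ[1/6]\subseteq R\subseteq\bbZ_{(q)}$ and that $P_R$ is isomorphic in $\Orb(k)_R$ to a Chow motive $N'$. By Lemmas~\ref{lem:N} and~\ref{lem:twist}, after a Tate twist of $N'$ the motive $N$ is a direct summand of $N'_{\bbZ_q}$. Both have total cohomology of dimension $8$, so their $q$-adic cohomology groups agree in each degree.

Choose a place $\mathfrak p\nmid q$ of $k$ which is inert in $L$ and at which $E$ and the variety defining $N'$ have good reduction. By Lemma~\ref{lem:N}, the determinant of the geometric Frobenius at $\mathfrak p$ on $H^1_{\text{\'et}}(N'_{\bar k},\bbQ_q)$ is the norm of $\mathfrak p$ times a primitive cube root of unity. This number is not rational.

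On the other hand, the projector defining $N'$ has rational coefficients. By Katz and Messing \cite[Thm.~2]{KM}, the composite of its specialization with Frobenius has a characteristic polynomial with rational coefficients on each cohomology group. So the determinant is rational. This contradiction proves item (ii).

\section{Proof of Theorem~\ref{thm:3}}
Twist-equivalence is preserved by extension of coefficients, so we may assume that $n$ is even. A derived equivalence of varieties is of Fourier--Mukai type \cite{Orl1}, and hence induces an isomorphism of integral noncommutative motives.

\subsection*{Curves}
Choose a prime $q\equiv1\pmod{4n}$. By quadratic reciprocity, every element of $R^\times$ is a square modulo $q$. Choose an integer $a$ which is not a square modulo $q$. Let $E/k$ be an elliptic curve with $\End(E_\bbC)=\bbZ$, and let $\beta\in H^1(k,E)$ have order $q$ (Lemma~\ref{lem:exist}). Let $X$ and $Y$ be the torsors with classes $\beta$ and $a\beta$. These classes generate the same subgroup, so $X$ and $Y$ are derived equivalent \cite{AKW}.

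Suppose that an idempotent of $M(X)_R$ acts on $H^i$ by $x_i\in\{0,1\}$. By Lemma~\ref{lem:trace}, $q$ divides $x_0-2x_1+x_2$, so $x_0=x_1=x_2$. By Proposition~\ref{prop:nil}, $M(X)_R$ is indecomposable. A twist-equivalence would therefore give $M(Y)_R\simeq M(X)_R(l)$, and cohomology forces $l=0$.

A divisor on $X\times Y$ defines a $k$-morphism $X\to\Pic^m_Y$ for some $m$. This morphism is equivariant with respect to an endomorphism $r\in\bbZ$ of $E$. Hence $r\beta=ma\beta$, that is,
$$r\equiv ma\pmod q.$$
Up to sign, $m$ and $r$ are the scalars by which the divisor acts on $H^2$ and $H^1$. The congruence extends linearly to coefficients in $R$. For an isomorphism, $m$ and $r$ lie in $R^\times$, and then $a$ is a square modulo $q$. This is a contradiction.

\subsection*{K3 surfaces}
Choose distinct primes $p\equiv q\equiv-1\pmod{4n}$. The Jacobi symbol $\left(\frac{\cdot}{pq}\right)$ is trivial on $-1$ and on every prime factor of $n$, hence on $R^\times$. Choose $a$ with $a\equiv1\pmod{4p}$ and $a\equiv-1\pmod q$. Then
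$$a^2\equiv1\pmod{4pq},\qquad\left(\frac{a}{pq}\right)=-1.$$

Let $(X,h)$ be a very general polarized K3 surface of degree $2pq$, with transcendental lattice $T$. Then $\Pic(X)=\bbZ h$, and the Hodge endomorphisms of $T_\bbQ$ are scalars. There is a generator $t$ of $T^\vee/T\simeq\bbZ/2pq$ such that $H^2(X)$ is generated by $\bbZ h\oplus T$ and $h/2pq+t$.

The lattice generated by $\bbZ h\oplus T$ and $h/2pq+at$ is again even and unimodular, because $a^2\equiv1\pmod{4pq}$. By the surjectivity of the period map, it is $H^2(Y)$ for a projective K3 surface $Y$. As $X$ and $Y$ have the same transcendental Hodge lattice, they are derived equivalent \cite{Orl1}.

A Hodge endomorphism of $H^2(X)\otimes R$ acts on $h$ and on $T$ by scalars in $R$ which are congruent modulo $pq$. So this Hodge structure is indecomposable. In any decomposition $M(X)_R=\oplus_iN_i$, it belongs to a single summand $N_i$. If $M(Y)_R\simeq\oplus_iN_i(l_i)$, then the presence of a class of type $(2,0)$ forces $l_i=0$ for that summand. Comparing ranks, we obtain a Hodge isomorphism
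$$H^2(X)\otimes R\simeq H^2(Y)\otimes R.$$
It acts on $h$ and on $T$ by units $x,y\in R^\times$. The image of $h/2pq+t$ shows that $y\equiv ax\pmod{pq}$. Thus $\left(\frac a{pq}\right)=1$, a contradiction.

\end{document}
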